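\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\usepackage{physics}

\begin{document}

\title{Optimal coherence signatures of the black hole quantum atmosphere in multipartite states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum atmosphere of a black hole leaves a dip in the coherence of modes located outside the event horizon. For the Greenberger--Horne--Zeilinger (GHZ) state this dip fades as the number $n$ of hovering parties grows, which has been taken to mean that large systems may not detect the atmosphere. Here the dip is optimized over all multipartite states in the same model. Its depth in the relative entropy of coherence is shown never to exceed $n\Delta$, where $\Delta>0$ is the maximum of an explicit function of one variable. The bound is attained exactly with $n$ distant observers. With a single distant observer, almost all suitably weighted graph states attain it up to an exponentially small correction. Separable states have a strictly smaller optimum, which is also found. A lower bound valid for every state shows that, for a fixed number of distant observers, the dip grows linearly with $n$ if and only if the coherence far from the black hole does. The optimal growth is also determined for the $l_1$-norm and for bosonic modes. Hence, the loss of the signature is a property of the GHZ state and not of system size.
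\end{abstract}

\maketitle

\section{Introduction}

Black holes emit thermal radiation \cite{hawking}, and the fate of the information that falls into them is still debated. Part of this debate concerns the place where the radiation is produced. Giddings argued that its source is a quantum atmosphere, which extends beyond the horizon by a distance comparable to the horizon radius $r_h$ \cite{giddings}. In support of this picture, Eune and Kim derived a local temperature that vanishes at the horizon, peaks between $1.43r_h$ and $1.5r_h$, and tends to the Hawking value at infinity \cite{eune}.

This temperature profile has since been traced in nonlocal correlations \cite{min}, in entanglement and entropic uncertainty \cite{zhang25}, and in the coherence of Gaussian states \cite{liu26}. Multipartite coherence, known earlier for the conventional Hawking effect \cite{wu19,liwu}, was brought into this setting by Kaczmarek, Szcz\c{e}\'sniak and B\c{a}k \cite{ksb}. They found a clear dip for the tripartite Greenberger--Horne--Zeilinger (GHZ) state and saw it fade as parties were added. From this they concluded that the atmosphere may be undetectable in complex setups. Later multipartite studies have treated $N$-partite GHZ-type states near the horizon \cite{yao}, as well as tripartite mixed states \cite{zhang26} and the ergotropy of GHZ and W states \cite{sun} in the atmosphere.

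All of these works evaluate selected families of states. The closest result for arbitrary states is due to Li and Liu \cite{liliu}, who ordered the horizon channels by post-processing and so proved that accessible coherence cannot increase with temperature. Their argument gives the sign of the effect but not its size. Outside the relativistic context, the largest coherence loss that a channel can cause in the presence of an ancilla was introduced by Takahashi, Rana and Streltsov, who showed that entanglement can increase it \cite{takahashi}. To our knowledge, it has remained open how deep the dip can be for $n$ parties, which states make it deepest, and when it must survive at large $n$.

In this work we answer these questions. In section II we describe the model and define the signature of the atmosphere. In section III we recall the GHZ case and then derive the exact optimum over all states, Eq.~(\ref{ceiling}). We show that graph states reach it, Eq.~(\ref{onealice}), and bound the signature of every state from below, Eq.~(\ref{floor}). The $l_1$-norm and bosonic modes are treated at the end of that section. Section IV contains the conclusions.

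\section{Dirac fields in the Schwarzschild space-time}

We adopt the model of Ref.~\cite{ksb}. Each of $N$ observers holds one Dirac mode of frequency $\omega$, treated as a qubit. Of these, $n$ hover at radius $r$, while $m=N-n$ stay in the asymptotically flat region. A hovering Kruskal mode splits into an exterior mode $I$ and an interior mode $II$ as
\begin{align}
\ket{0}\mapsto\alpha\ket{0}_I\ket{0}_{II}+\beta\ket{1}_I\ket{1}_{II},\qquad
\ket{1}\mapsto\ket{1}_I\ket{0}_{II},\qquad
\alpha^2=1-\beta^2=\frac{1}{1+e^{-\omega/T}}.
\label{bog}
\end{align}
The atmosphere enters through the local Hartle--Hawking temperature \cite{eune},
\begin{align}
T=T_{HH}(r)=T_H\sqrt{1-\frac{r_h}{r}}\sqrt{1+2\frac{r_h}{r}+\Big(\frac{r_h}{r}\Big)^2\Big(9+4D_{HH}+36\ln\frac{r_h}{r}\Big)},
\end{align}
with $T_H=1/(4\pi r_h)$ and $D_{HH}\geq23.03$. The coefficient $4D_{HH}$ follows Ref.~\cite{eune}; it is printed as $D_{HH}$ in Ref.~\cite{ksb}. Our derivations do not depend on the form of this profile.

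For $x\in[0,1]$, let $\Lambda_x$ be the damping channel with Kraus operators $L_0=\sqrt{x}\dyad{0}+\dyad{1}$ and $L_1=\sqrt{1-x}\dyad{1}{0}$:
\begin{align}
\Lambda_x\begin{pmatrix}\rho_{00}&\rho_{01}\\ \rho_{10}&\rho_{11}\end{pmatrix}
=\begin{pmatrix}x\rho_{00}&\sqrt{x}\rho_{01}\\ \sqrt{x}\rho_{10}&\rho_{11}+(1-x)\rho_{00}\end{pmatrix}.
\label{channel}
\end{align}
Tracing out mode $II$ in Eq.~(\ref{bog}) gives $\Lambda_{\alpha^2}$. Tracing out mode $I$ gives $\Lambda_{\beta^2}$ followed by a bit flip. These channels satisfy $\Lambda_x\Lambda_y=\Lambda_{xy}$ and commute with dephasing in the occupation basis \cite{liliu}. For an initial $N$-partite state $\rho$, we write $\rho_x=\Lambda_x^{\otimes n}(\rho)$ for the physically accessible state at $\alpha^2=x$. Identity channels on the remaining systems are left implicit.

Coherence is quantified by the $l_1$-norm and by the relative entropy of coherence (REC) \cite{baumgratz},
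\begin{align}
C_{l_1}(\rho)=\sum_{i\neq j}|\rho_{ij}|,\qquad
C_{REC}(\rho)=S(\mathcal{D}\rho)-S(\rho)=S(\rho\|\mathcal{D}\rho),
\end{align}
where $\mathcal{D}$ deletes the off-diagonal elements, $S(\cdot)$ is the von Neumann entropy and $S(\cdot\|\cdot)$ is the relative entropy. We write $\log$ for $\log_2$ and $h$ for the binary entropy. By data processing we mean that no channel increases the relative entropy.

Fix a radius inside the atmosphere, that is, one with $T_{HH}(r)>T_H$, and put
\begin{align}
t=\alpha^2\big|_{T=T_H},\qquad s=\alpha^2\big|_{T=T_{HH}(r)},\qquad u=s/t,
\end{align}
so that $1/2<s<t<1$ and $\rho_s=\Lambda_u^{\otimes n}(\rho_t)$. The signature of the atmosphere is the depth of the dip below the large-distance value,
\begin{align}
\Gamma(\rho)=C_{REC}(\rho_t)-C_{REC}(\rho_s),\qquad
\Gamma_{l_1}(\rho)=C_{l_1}(\rho_t)-C_{l_1}(\rho_s).
\end{align}
Both quantities vanish in the conventional picture, where $T=T_H$ at every radius. The numbers quoted below follow by substituting $\omega=T_H$ and $T_{HH}=3.70\,T_H$ into our formulas. The latter is the peak value for $D_{HH}=23.03$ \cite{eune}. This gives $t\approx0.731$ and $s\approx0.567$.

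\section{Results}

\subsection{GHZ state}

As a benchmark, take $\eta\ket{0}^{\otimes N}+\sqrt{1-\eta^2}\ket{1}^{\otimes N}$ with $m\geq1$. The state $\rho_x$ is diagonal except for one block of rank one, whose diagonal entries are $\eta^2x^n$ and $1-\eta^2$. Therefore
\begin{align}
C_{REC}(\rho_x)=F(\eta^2x^n,1-\eta^2),\qquad
F(a,b)=(a+b)\log(a+b)-a\log a-b\log b .
\label{ghz}
\end{align}
The function $F$ increases in both arguments, and $F(a,1)\leq a\log(2e/a)$ for $a\leq1$. Hence $\Gamma\leq t^n\log(2e/t^n)$ for every $\eta$. This is the fading that Ref.~\cite{ksb} observed in the $l_1$-norm. For their example $n=50$, it gives $\Gamma<4\times10^{-6}$ bits.

\subsection{$N$-partite system}

We now let $\rho$ be arbitrary. The answer is expressed through the function
\begin{align}
J(p,x)=h(px)-p\,h(x).
\end{align}
For $x>y$, the difference $J(p,x)-J(p,y)$ vanishes at $p=0$ and $p=1$. Its second derivative in $p$ is
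\begin{align}
-\frac{1}{p\ln2}\Big(\frac{x}{1-px}-\frac{y}{1-py}\Big)<0,
\label{concave}
\end{align}
so it is strictly concave and positive for $0<p<1$. In particular, this holds for
\begin{align}
f_I(p)=J(p,t)-J(p,s),\qquad f_{II}(p)=J(p,1-s)-J(p,1-t),
\end{align}
and for their sum
\begin{align}
f(p)=h(pt)-h(ps)+h\big(p(1-s)\big)-h\big(p(1-t)\big).
\end{align}
Let $p_*$ be the unique maximizer of $f$.

Our main result is that, for all $n$ and $m$, every pure or mixed state satisfies
\begin{align}
\Gamma(\rho)\leq n\Delta,\qquad \Delta=\max_{0\leq p\leq1}f(p),
\label{ceiling}
\end{align}
and every fully separable state satisfies
\begin{align}
\Gamma(\rho)\leq n\Delta_{\rm sep},\qquad \Delta_{\rm sep}=\max_{0\leq p\leq1}f_I(p)<\Delta .
\label{sep}
\end{align}
Both bounds are attained whenever $m\geq n$. For our reference values, $\Delta\approx0.27$ and $\Delta_{\rm sep}\approx0.16$ bits per party.

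To prove this, we adapt the mechanism behind the additivity of coherent information for degradable channels \cite{devetak}. Let $\sigma$ be any state of $n$ modes and an auxiliary system $R$. Let $q_i$ be the probability that mode $i$ is empty, and put $\tau_i=\mathrm{diag}(q_i,1-q_i)$. Then
\begin{align}
S(\sigma\|\sigma_R\otimes\tau_1\otimes\dots\otimes\tau_n)=S(\sigma_R)+\sum_ih(q_i)-S(\sigma).
\end{align}
Applying $\Lambda_x^{\otimes n}$ to both arguments gives an expression of the same form with $q_i$ replaced by $xq_i$. By data processing,
\begin{align}
S(\sigma)-S\big(\Lambda_x^{\otimes n}\sigma\big)\leq\sum_i\big[h(q_i)-h(xq_i)\big].
\label{gain}
\end{align}

Let $p_i$ be the probability that the $i$-th hovering mode is empty in $\rho$. We use Eq.~(\ref{gain}) twice. First, take $\sigma=\mathcal{D}\rho_t$ and $x=u$, with the distant modes as $R$. This gives
\begin{align}
S(\mathcal{D}\rho_t)-S(\mathcal{D}\rho_s)\leq\sum_i\big[h(p_it)-h(p_is)\big].
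\label{first}
\end{align}
Second, let $R$ purify $\rho$, and let $\chi$ be the initial state of $R$ and the hovering modes. The total state remains pure under Eq.~(\ref{bog}), so $S(\rho_x)$ equals the entropy of $R$ together with the interior modes. That is, $S(\rho_x)=S(\Lambda_{1-x}^{\otimes n}\chi)$. Taking $\sigma=\Lambda_{1-s}^{\otimes n}\chi$ and $x=(1-t)/(1-s)$ in Eq.~(\ref{gain}), we obtain
\begin{align}
S(\rho_s)-S(\rho_t)\leq\sum_i\big[h\big(p_i(1-s)\big)-h\big(p_i(1-t)\big)\big].
\label{second}
\end{align}
The sum of Eqs.~(\ref{first}) and (\ref{second}) is $\Gamma\leq\sum_if(p_i)$, which proves Eq.~(\ref{ceiling}).

For equality, pair each hovering mode with a distant one in the state
\begin{align}
\ket{\phi_p}=\sqrt{p}\ket{+}\ket{0}+\sqrt{1-p}\ket{-}\ket{1},
\label{pair}
\end{align}
where the hovering mode is written second and $\ket{\pm}=(\ket{0}\pm\ket{1})/\sqrt2$. Any further distant modes are left empty. The diagonal of an accessible pair is the product of the distributions $(1/2,1/2)$ and $(px,1-px)$. The entropy of the pair equals that of its interior mode, which is $h(p(1-x))$. Each pair thus has
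\begin{align}
C_{REC}=1+h(px)-h\big(p(1-x)\big),
\end{align}
which is one bit plus the coherent information of the damping channel \cite{giovannetti}. REC is additive over pairs, so $\Gamma=nf(p)$, and $p=p_*$ gives $n\Delta$.

For separable states, Eq.~(\ref{second}) can be sharpened. The function $\rho\mapsto S(\rho_s)-S(\rho_t)$ is convex, because $\Lambda_u^{\otimes n}$ cannot increase the Holevo quantity of an ensemble. It is therefore bounded by its average over a decomposition of $\rho$ into pure product states. If a mode is in a pure state and is empty with probability $q$, its image under $\Lambda_x$ has determinant $x(1-x)q^2$. The entropy of this image is $E(qc_x)$, where
\begin{align}
E(c)=h\Big(\frac{1+\sqrt{1-c^2}}{2}\Big),\qquad c_x=2\sqrt{x(1-x)}.
\end{align}
The function $E$ is increasing and convex \cite{wootters}. Since $E(c_x)=h(x)$ and $c_t<c_s$,
\begin{align}
E(qc_s)-E(qc_t)=q\int_{c_t}^{c_s}E'(qc)\,dc\leq q\big[h(s)-h(t)\big].
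\end{align}
This bound is linear in $q$, so averaging gives $S(\rho_s)-S(\rho_t)\leq\sum_ip_i[h(s)-h(t)]$. Adding Eq.~(\ref{first}), we find $\Gamma\leq\sum_if_I(p_i)$. Equality holds for pairs in the state $p\dyad{+}\otimes\dyad{0}+(1-p)\dyad{-}\otimes\dyad{1}$, each of which has $C_{REC}=1-h(p)+J(p,x)$. Finally, $\Delta_{\rm sep}<\Delta$ because $f_{II}>0$ at the maximizer of $f_I$. This completes the proof of Eq.~(\ref{sep}).

The physically inaccessible coherence has the same optimum. Up to bit flips, the distant and interior modes are in the state $\rho_{1-x}$, so the height of their coherence peak is $C_{REC}(\rho_{1-s})-C_{REC}(\rho_{1-t})$. The proof of Eq.~(\ref{ceiling}) used only $s<t$, and $f$ is invariant under $(t,s)\to(1-s,1-t)$. The peak is therefore at most $n\Delta$, with equality for the same pairs $\ket{\phi_{p_*}}$.

\subsection{Graph states}

The optimal state above uses $n$ distant observers, whereas Ref.~\cite{ksb} allows only one. We now show that this restriction costs exponentially little.

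Let $G$ be the adjacency matrix of a graph on the $N$ parties, and let $Q(\bm k)=\sum_{i<j}G_{ij}k_ik_j$. Consider the state
\begin{align}
\ket{G_p}=\sum_{\bm k\in\{0,1\}^N}\sqrt{\pi(\bm k)}\,(-1)^{Q(\bm k)}\ket{\bm k}.
\end{align}
Here $\pi$ is the product distribution in which a hovering mode is empty with probability $p\in(0,1)$ and a distant mode with probability $1/2$. For $p=1/2$ this is an ordinary graph state \cite{hein}. For other $p$ only the vertex weights change, and the state is still prepared from a product state by controlled-$Z$ gates.

The transformation (\ref{bog}) with $\alpha^2=x$ maps this state to
\begin{align}
\sum_{\bm b,\bm y}\sqrt{P(\bm b,\bm y)}\,(-1)^{Q(\bm b\oplus\bm y)}\ket{\bm b}\ket{\bm y}_{II},
\label{graphout}
\end{align}
where $\bm b$ lists the accessible occupations and $\bm y$ the interior ones. The distribution $P$ is a product over modes. For a hovering mode, $(b_i,y_i)$ equals $(0,0)$, $(1,1)$ or $(1,0)$ with probability $px$, $p(1-x)$ or $1-p$, respectively. For a distant mode, $b_i$ is uniform and we set $y_i=0$. We write $P(\bm b)$ and $P(\bm y)$ for the marginals.

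The state (\ref{graphout}) is pure, so $\rho_x$ has the same entropy as the interior state $\rho_{II}$. It follows that
\begin{align}
C_{REC}(\rho_x)=m+n\big[h(px)-h\big(p(1-x)\big)\big]+\varepsilon_G(x),\qquad
\varepsilon_G(x)=C_{REC}(\rho_{II}).
\label{profile}
\end{align}
By data processing, $0\leq\varepsilon_G(x)\leq\varepsilon_G(s)$ for $x\geq s$. In particular,
\begin{align}
nf(p)-\varepsilon_G(s)\leq\Gamma(\ket{G_p})\leq nf(p).
\label{sandwich}
\end{align}
We claim that, for $0<\lambda\leq1$, the average $\mathbb{E}$ over uniformly random graphs satisfies
\begin{align}
\mathbb{E}\,\varepsilon_G(s)\leq\frac1\lambda\log\big(1+2^{-\lambda m}z^n\big),
\label{decouple}
\end{align}
where
\begin{align}
z=ps\Big(\frac{ps}{1-p(1-s)}\Big)^{\lambda}
+p(1-s)\Big(\frac{1-ps}{p(1-s)}\Big)^{\lambda}
+(1-p)\Big(\frac{1-ps}{1-p(1-s)}\Big)^{\lambda}.
\end{align}

This is a decoupling estimate in the spirit of Refs.~\cite{hayden,nakata,berta}. We prove it directly, using the operator concavity of the logarithm as is customary for such bounds. Put $x=s$ and write
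\begin{align}
\rho_{II}=\sum_{\bm b}\dyad{v_{\bm b}},\qquad
\ket{v_{\bm b}}=U_{\bm b}\ket{w_{\bm b}},\qquad
\ket{w_{\bm b}}=\sum_{\bm y}\sqrt{P(\bm b,\bm y)}\ket{\bm y},
\end{align}
where $U_{\bm b}$ is diagonal with entries $(-1)^{Q(\bm b\oplus\bm y)}$. The vector $\ket{w_{\bm b}}$ does not depend on $G$. Let $\Pi_{\bm b}$ project onto the strings $\bm y$ with $P(\bm b,\bm y)>0$. On its range, define
\begin{align}
M_{\bm b}=\mathbb{E}\,\Pi_{\bm b}U_{\bm b}^\dagger\rho_{II}U_{\bm b}\Pi_{\bm b}.
\end{align}
Jensen's operator inequality \cite{hansen}, applied to the compression and to the average, gives for every $\delta>0$
\begin{align}
\mathbb{E}\bra{v_{\bm b}}\log\rho_{II}\ket{v_{\bm b}}
\leq\mathbb{E}\bra{w_{\bm b}}\log\big(U_{\bm b}^\dagger\rho_{II}U_{\bm b}+\delta\big)\ket{w_{\bm b}}
\leq\bra{w_{\bm b}}\log(M_{\bm b}+\delta)\ket{w_{\bm b}}.
\label{jensen}
\end{align}
The matrix elements of $M_{\bm b}$ are
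\begin{align}
(M_{\bm b})_{\bm y\bm y'}=\sum_{\bm b'}\sqrt{P(\bm b',\bm y)P(\bm b',\bm y')}\;
\mathbb{E}\,(-1)^{Q(\bm b\oplus\bm y)+Q(\bm b\oplus\bm y')+Q(\bm b'\oplus\bm y)+Q(\bm b'\oplus\bm y')}.
\label{elements}
\end{align}
Modulo 2, the exponent equals $\sum_{i<j}G_{ij}(c_id_j+c_jd_i)$, with $\bm c=\bm b\oplus\bm b'$ and $\bm d=\bm y\oplus\bm y'$. The average is $1$ if $\bm c=0$, $\bm d=0$ or $\bm c=\bm d$, and it is $0$ otherwise.

The case $\bm c=\bm d\neq0$ does not contribute. Indeed, if $d_i=1$, then one of $y_i,y_i'$ equals $1$. The probabilities involved are then nonzero only if $b_i=b_i'=1$, which means $c_i=0$. Consequently, the diagonal entries of $M_{\bm b}$ are $P(\bm y)$, and its off-diagonal entries are those of $\dyad{w_{\bm b}}$. Since $\braket{w_{\bm b}}=P(\bm b)$,
\begin{align}
M_{\bm b}\leq\mathrm{diag}\big(P(\bm y)\big)+\dyad{w_{\bm b}}\leq\mathrm{diag}\big(P(\bm y)+P(\bm b)\big).
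\end{align}
We insert this into Eq.~(\ref{jensen}) by operator monotonicity of the logarithm, let $\delta\to0$, and sum over $\bm b$. The left-hand side sums to $-\mathbb{E}\,S(\rho_{II})$. Adding the Shannon entropy of $\bm y$ gives
\begin{align}
\mathbb{E}\,\varepsilon_G(s)\leq\sum_{\bm b,\bm y}P(\bm b,\bm y)\log\Big(1+\frac{P(\bm b)}{P(\bm y)}\Big)
\leq\frac1\lambda\log\Big(1+\sum_{\bm b,\bm y}P(\bm b,\bm y)\frac{P(\bm b)^\lambda}{P(\bm y)^\lambda}\Big).
\label{oneshot}
\end{align}
The last step uses $(1+Z)^\lambda\leq1+Z^\lambda$ and concavity of the logarithm. The remaining sum factorizes over modes into $2^{-\lambda m}z^n$, which proves Eq.~(\ref{decouple}).

At $\lambda=0$ we have $z=1$ and
\begin{align}
\frac{dz}{d\lambda}=-\big[J(p,s)-J(p,1-s)\big]\ln2<0,
\end{align}
by Eq.~(\ref{concave}) and $s>1/2$. We can thus fix $\lambda$, independently of $n$ and $m$, so that $z<1$. With $p=p_*$, Eqs.~(\ref{ceiling}), (\ref{sandwich}) and (\ref{decouple}) give
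\begin{align}
n\Delta-\frac{z^n}{\lambda\ln2}\leq\max_\rho\Gamma(\rho)\leq n\Delta
\qquad\text{for every } m\geq0 .
\label{onealice}
\end{align}

This behavior is typical. By Markov's inequality, all but a fraction $z^{n/2}$ of the graphs have $\varepsilon_G(s)\leq z^{n/2}/(\lambda\ln2)$. If $s$ is taken at the temperature peak, the same bound holds at every radius. For these graphs, Eq.~(\ref{profile}) gives the whole radial profile of coherence with exponentially small error.

The effect is already large for $n=50$ and $m=1$, the case in which Ref.~\cite{ksb} found the signature smeared out. With $p=1/2$ and $\lambda=1/5$ we have $nf(p)\approx13.5$ and $z\approx0.9975$, and the right-hand side of Eq.~(\ref{decouple}) is below $4.2$. The average graph state therefore has a dip of more than $9$ bits, over a million times that of any GHZ state.

\subsection{Lower bound for arbitrary states}

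We next ask which states can lose the signature. Let $\mathcal{D}_i$ dephase the $i$-th hovering mode, and let $\mathcal{D}_H=\mathcal{D}_1\cdots\mathcal{D}_n$. The coherence splits as
\begin{align}
C_{REC}(\sigma)=K(\sigma)+C_{REC}(\mathcal{D}_H\sigma),\qquad
K(\sigma)=S(\mathcal{D}_H\sigma)-S(\sigma),
\label{split}
\end{align}
where $K$ is the quantum-incoherent relative entropy of Ref.~\cite{chitambar}. The second term is an average coherence of the $m$ distant modes, so it is at most $m$.

Let $\varphi_u$ be the largest convex function on $[0,1]$ such that $\varphi_u(h(q))\leq J(q,1-u)$ for all $q\in[0,1]$. Let $h^{-1}$ be the inverse of $h$ on $[0,1/2]$. We show that every state satisfies
\begin{align}
\Gamma(\rho)\geq n\,\varphi_u\Big(\frac{K(\rho_t)}{n}\Big)\geq n(1-u)\,h^{-1}\Big(\frac{K(\rho_t)}{n}\Big).
\label{floor}
\end{align}
This is a coherence analogue of the Wyner--Ziv entropy inequality known as Mrs.\ Gerber's lemma \cite{wyner}. A related contraction of coherence under product dephasing is given in Ref.~\cite{wilde}.

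We start with one hovering mode and an arbitrary finite-dimensional companion system. Put $k(\sigma)=S(\sigma\|\mathcal{D}_1\sigma)$. Factorize $\sigma=\sum_{j,j'}\dyad{j}{j'}\otimes X_jX_{j'}^\dagger$, and set $A=X_0^\dagger X_0$ and $B=X_1^\dagger X_1$, so that $\Tr(A+B)=1$. The nonzero spectrum of $\sigma$ is that of $A+B$, and hence
\begin{align}
k(\sigma)=F(A,B):=S(A)+S(B)-S(A+B).
\end{align}
Here $S(A)=-\Tr A\log A$ also for unnormalized operators, so this extends the scalar function in Eq.~(\ref{ghz}).

Now $\Lambda_u\sigma=L_0\sigma L_0^\dagger+L_1\sigma L_1^\dagger$. The second term is invariant under $\mathcal{D}_1$, and the first amounts to replacing $X_0$ by $\sqrt{u}X_0$. The relative entropy is jointly convex and homogeneous, hence subadditive, and therefore
\begin{align}
k(\Lambda_u\sigma)\leq F(uA,B).
\label{kraus}
\end{align}

To remove the noncommutativity of $A$ and $B$, we use Frenkel's formula \cite[Theorem 6]{frenkel}. For positive semidefinite matrices $X$ and $Y$, it reads
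\begin{align}
\Tr X(\ln X-\ln Y)=\Tr(X-Y)+\int_{-\infty}^{\infty}\frac{\Tr[(1-v)X+vY]_-}{|v|(v-1)^2}\,dv ,
\end{align}
where $[\,\cdot\,]_\pm\geq0$ are the positive and negative parts. Define
\begin{align}
g(\gamma)=\Tr B-\Tr[B-\gamma A]_+=\min_{0\leq\Pi\leq1}\big[\gamma\Tr A\Pi+\Tr B(1-\Pi)\big].
\end{align}
Take $Y=A+B$, so that only $v<0$ contributes. The choices $X=A$, $v=-1/\gamma$ and $X=B$, $v=-\gamma$ give
\begin{align}
\Tr A(\ln Y-\ln A)=\int_0^\infty\frac{g(\gamma)\,d\gamma}{(1+\gamma)^2},\qquad
\Tr B(\ln Y-\ln B)=\int_0^\infty\frac{g(\gamma)\,d\gamma}{\gamma(1+\gamma)^2}.
\end{align}
Adding these and replacing $A$ by $xA$, we get
\begin{align}
F(xA,B)=\frac{1}{\ln2}\int_0^\infty\frac{g(x\gamma)}{\gamma(1+\gamma)}\,d\gamma ,\qquad x>0.
\label{integral}
\end{align}

The function $g$ is concave and nondecreasing, with $0\leq g(\gamma)\leq\min(\gamma\Tr A,\Tr B)$. Hence $g(\gamma)=\int\min(\gamma,\xi)\,d\nu(\xi)$ for the positive measure $\nu=-g''$ on $(0,\infty)$. This measure satisfies $\int d\nu\leq\Tr A$ and $\int\xi\,d\nu\leq\Tr B$. Put $q=1/(1+\xi)$ and $d\mu=(1+\xi)\,d\nu$. The mass of $\mu$ is at most one, and we place the missing mass at $q=0$. Then $\mu$ is a probability measure on $[0,1]$ with
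\begin{align}
g(\gamma)=\int\min(\gamma q,1-q)\,d\mu(q).
\end{align}
The integrand is the function $g$ of the scalar pair $(q,1-q)$. Equation~(\ref{integral}) thus yields
\begin{align}
F(xA,B)=\int F(xq,1-q)\,d\mu(q)
\end{align}
for all $x>0$, with one and the same measure $\mu$.

Direct substitution gives $F(q,1-q)=h(q)$ and $h(q)-F(uq,1-q)=J(q,1-u)$. By Eq.~(\ref{kraus}) and Jensen's inequality,
\begin{align}
k(\sigma)-k(\Lambda_u\sigma)\geq\int J(q,1-u)\,d\mu\geq\int\varphi_u(h(q))\,d\mu\geq\varphi_u\big(k(\sigma)\big).
\label{onemode}
\end{align}

For $n$ modes, let $k_i(\sigma)=S(\sigma\|\mathcal{D}_i\sigma)$ and $\sigma^{(i)}=\mathcal{D}_1\cdots\mathcal{D}_{i-1}\rho_t$. Telescoping the entropies gives
\begin{align}
K(\rho_t)=\sum_ik_i\big(\sigma^{(i)}\big),\qquad
K(\rho_s)=\sum_ik_i\big(\Lambda_u^{\otimes n}\sigma^{(i)}\big).
\end{align}
Channels on the other modes cannot increase $k_i$. Equation~(\ref{onemode}) and convexity therefore imply
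\begin{align}
K(\rho_t)-K(\rho_s)\geq\sum_i\varphi_u\big(k_i(\sigma^{(i)})\big)\geq n\,\varphi_u\big(K(\rho_t)/n\big).
\end{align}
The second term in Eq.~(\ref{split}) cannot increase under $\Lambda_u^{\otimes n}$ either. This proves the first inequality in Eq.~(\ref{floor}).

For the second inequality, put $v=1-u$. Concavity in $q$ gives $J(q,v)\geq2J(\tfrac12,v)\min(q,1-q)$. Moreover,
\begin{align}
2J(\tfrac12,v)=v+(1-v)\log(1-v)-(2-v)\log(1-v/2)\geq v,
\end{align}
by convexity of $y\log y$ between $y=1-v$ and $y=1$. Since $h^{-1}$ is convex, it follows that $\varphi_u\geq(1-u)h^{-1}$.

The proof also covers $t=1$, where the comparison is made with the zero-temperature value at the horizon. In that case $\varphi_u$ cannot be improved. Products of pairs $\sqrt{q_i}\ket{00}+\sqrt{1-q_i}\ket{11}$ have $K=\sum_ih(q_i)$ and $\Gamma=\sum_iJ(q_i,1-u)$, and suitable proportions of two values of $q_i$ approach the convex envelope as $n\to\infty$.

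Equation~(\ref{floor}) gives a criterion for the survival of the signature. We have $\Gamma\leq C_{REC}(\rho_t)$ and $K(\rho_t)\geq C_{REC}(\rho_t)-m$. Hence, for fixed $m$ and fixed temperatures, \emph{the signature of a sequence of states grows linearly with $n$ if and only if its large-distance coherence does}. The GHZ state fails this test already at the ordinary Hawking temperature, by Eq.~(\ref{ghz}).

\subsection{The $l_1$-norm of coherence}

The $l_1$-norm behaves in the same way, and the argument is shorter. Let $\|\cdot\|_{l_1}$ be the sum of the moduli of all matrix elements, so that $\|\rho\|_{l_1}=1+C_{l_1}(\rho)$. By Eq.~(\ref{channel}), the image of $\dyad{\bm k}{\bm k'}$ under $\Lambda_x^{\otimes n}$ has norm $x^{d/2}$, where $d$ counts the hovering modes on which $\bm k$ and $\bm k'$ differ. Thus
\begin{align}
\|\rho_x\|_{l_1}\leq\sum_{\bm k,\bm k'}x^{d/2}\sqrt{\rho_{\bm k\bm k}\,\rho_{\bm k'\bm k'}}\leq2^m(1+\sqrt{x})^n ,
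\end{align}
where the last expression is the largest eigenvalue of the matrix with entries $x^{d/2}$. The state $\ket{+}^{\otimes N}$ attains this value for all $x$, as does every ordinary graph state with no edges at the hovering modes. Therefore
\begin{align}
2^m\big[(1+\sqrt t)^n-(1+\sqrt s)^n\big]\leq\max_\rho\Gamma_{l_1}(\rho)\leq2^m(1+\sqrt t)^n-1 .
\end{align}
The ratio of the two bounds tends to one exponentially fast. The optimal $l_1$ signature thus grows exponentially with $n$, whereas the GHZ value $2\eta\sqrt{1-\eta^2}\,(t^{n/2}-s^{n/2})$ \cite{ksb} decays exponentially.

The channel $\Lambda_u^{\otimes n}$ also preserves the value of $d$. It does not increase the norm of the $d=0$ part of a matrix, and it multiplies the norm of the rest by at most $\sqrt u$. Hence every state satisfies
\begin{align}
\Gamma_{l_1}(\rho)\geq(1-\sqrt u)\,\|\rho_t-\mathcal{D}_H\rho_t\|_{l_1},
\end{align}
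with equality when one hovering mode is in $\ket{+}$ and all other modes are empty. The fractional depth of the dip in this part of the coherence is at least $1-\sqrt{u}$, whatever the number of parties.

\subsection{Bosonic modes}

The method extends to bosonic modes, for which the atmosphere has been studied with two-party states \cite{liu26,bosonmin}. Equation~(\ref{bog}) is replaced by
\begin{align}
\ket{k}\mapsto\sum_{y\geq0}\binom{k+y}{y}^{1/2}\frac{(\kappa-1)^{y/2}}{\kappa^{(k+y+1)/2}}\ket{k+y}_I\ket{y}_{II},
\qquad\kappa=\frac{1}{1-e^{-\omega/T}}.
\end{align}
Let $\rho_\infty,\kappa_\infty$ refer to $T_H$, and let $\rho_r,\kappa_r$ refer to $T_{HH}(r)$. Coherence is taken in the Fock basis. We consider all states with finite mean occupation numbers, so that all entropies are finite. Then, for all $n$ and $m$,
\begin{align}
\Gamma(\rho)\leq n\Delta_B,\qquad
\lim_{n\to\infty}\frac1n\sup_\rho\Gamma(\rho)=\Delta_B,\qquad
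\Delta_B=\frac{\omega}{\ln2}\Big(\frac{1}{T_H}-\frac{1}{T_{HH}(r)}\Big).
\label{boson}
\end{align}

The exterior channel is a quantum-limited amplifier of gain $\kappa$, which commutes with dephasing. The state $\rho_r$ is obtained from $\rho_\infty$ by a further amplifier of gain $\kappa_r/\kappa_\infty$ on each hovering mode. The interior annihilation operator is $\sqrt{\kappa-1}\,a^\dagger+\sqrt{\kappa}\,e$, where $a$ is the input mode and $e$ is a vacuum mode. Hence the interior channel at $\kappa_\infty$ is the one at $\kappa_r$ followed by pure loss with transmissivity $\zeta=(\kappa_\infty-1)/(\kappa_r-1)$.

In place of Eq.~(\ref{gain}) we use Holevo's bound \cite{holevo}. It states that $S(\Phi\sigma)-S(\sigma)\geq-\log\|\Phi(I)\|$ for a state $\sigma$ of finite entropy and a channel $\Phi$ with bounded $\Phi(I)$. An amplifier of gain $\kappa$ maps $I$ to $I/\kappa$, and the loss channel maps $I$ to $I/\zeta$ \cite{holevo}. Applying the bound to the dephased state and to the interior modes with the purifying system, as in Eqs.~(\ref{first}) and (\ref{second}), we obtain
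\begin{align}
S(\mathcal{D}\rho_\infty)-S(\mathcal{D}\rho_r)\leq-n\log\frac{\kappa_r}{\kappa_\infty},\qquad
S(\rho_r)-S(\rho_\infty)\leq n\log\frac{\kappa_r-1}{\kappa_\infty-1}.
\end{align}
The right-hand sides sum to $n\Delta_B$, because $(\kappa-1)/\kappa=e^{-\omega/T}$.

To approach this bound, leave the distant modes empty. Prepare the hovering modes in $\sum_{\bm k}\sqrt{\pi(\bm k)}\,e^{i\theta(\bm k)}\ket{\bm k}$, where $\pi$ is a product of thermal distributions of mean $\bar n>0$ and the phases $\theta(\bm k)$ are independent and uniform. The derivation of Eq.~(\ref{oneshot}) carries over with $\bm b-\bm y$ in place of $\bm b\oplus\bm y$. Each $\Pi_{\bm b}$ has finite rank, and the phase average in Eq.~(\ref{elements}) again vanishes unless $\bm b=\bm b'$ or $\bm y=\bm y'$.

The occupations $b_i$ and $y_i$ are now thermal, with means $\kappa(\bar n+1)-1$ and $(\kappa-1)(\bar n+1)$. The first mean exceeds the second by $\bar n$, so the difference $I_\kappa(\bar n)$ of their entropies is positive. The one-mode factor $z$ of the last sum in Eq.~(\ref{oneshot}) is finite for $\lambda<1$. At $\kappa=\kappa_r$ its right derivative at $\lambda=0$ is $-I_{\kappa_r}(\bar n)\ln2<0$. As before, some choice of phases then gives
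\begin{align}
\Gamma\geq n\big[I_{\kappa_\infty}(\bar n)-I_{\kappa_r}(\bar n)\big]-\frac{z^n}{\lambda\ln2},\qquad z<1 .
\end{align}
A thermal distribution of large mean $y$ has entropy $\log(ey)+o(1)$. Thus $I_\kappa(\bar n)\to\log[\kappa/(\kappa-1)]=\omega/(T\ln2)$ as $\bar n\to\infty$. Taking first $n\to\infty$ and then $\bar n\to\infty$ proves Eq.~(\ref{boson}).

\section{Discussion and conclusions}

We have determined how strongly multipartite coherence can respond to the quantum atmosphere. For Dirac modes, the deepest REC dip is exactly $n\Delta$ when $m\geq n$, and it is exponentially close to $n\Delta$ for any number of distant observers. Entanglement is necessary to reach this value. Almost all suitably weighted graph states come exponentially close to it, and almost all ordinary graph states have a dip linear in $n$. For bosonic modes, the optimal depth per party is proportional to the difference of the inverse temperatures. Since REC is the distillable coherence \cite{winter}, $\Gamma$ is also the number of coherent bits per copy that the atmosphere removes from the distillation yield.

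The fading reported in Ref.~\cite{ksb} is correct for GHZ states, but it does not extend to large systems in general. The GHZ state stores its coherence in a single pair of matrix elements, which ordinary Hawking radiation already suppresses exponentially. By Eq.~(\ref{floor}), any state that keeps an extensive coherence in its hovering modes at large distance must show an extensive signature.

Some limits should be noted. The results hold within the model of Ref.~\cite{ksb}, in which the local temperature is inserted into single-mode Bogoliubov coefficients and fermionic modes are treated as qubits without parity superselection. The lower bound (\ref{floor}) is shown to be optimal only for $t=1$, and the bosonic optimum is approached in a limit of unbounded energy. We have also not estimated the number of measurements needed to resolve the dip, which is a natural next question.

\end{document}
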